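\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\bfd}{{\bf d}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bfdim}{{\bf dim}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\Eig}{\operatorname{Eig}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
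\newcommand{\Sch}{\operatorname{Sch}}

\title[Purity and representation type]
{Purity of moduli of Schur representations and the representation type of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the action of Frobenius on the $l$-adic cohomology of the moduli spaces of Schur representations of a connected quiver without oriented cycles. These smooth spaces contain the moduli spaces of stable representations as open subsets. We prove that they are all weakly pure if and only if the quiver is of Dynkin or Euclidean type. For each of the remaining quivers, every eigenvalue of Frobenius on the cohomology of every smooth projective variety occurs in their cohomology, up to a Tate twist. This applies in particular to triples of linear maps and to configurations of five subspaces.
\end{abstract}

\maketitle
\setcounter{section}{-1}

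\section{\bf Introduction}

Let $X$ be a smooth variety over a finite field $\bF_q$, and let $F$ be the Frobenius morphism of its base extension $\bar X$ to $\bar\bF_q$. Following \cite{BP10,BJ12}, one calls $X$ \emph{weakly pure} if all eigenvalues of $F$ on $H^*(\bar X,\bQ_l)$ are of the form $\zeta q^j$, with $\zeta$ a root of unity and $j\ge0$ an integer. One calls it \emph{strongly pure} if $\zeta=1$ throughout. Brion and Joshua showed in \cite{BJ12} that these properties pass to quotients by torsors and to a large class of GIT quotients. They deduced that the moduli space of stable representations of a quiver is strongly pure whenever all semi-stable representations are stable.

\medskip

It is natural to ask whether this purity is a feature of quiver representations or of stability. For a quiver $Q$ and a dimension vector $\bfd$, the largest open subset of the representation space on which the projectivized base change group acts freely is the set $X(Q,\bfd)$ of \emph{Schur representations}, or \emph{bricks}: those whose only endomorphisms are the scalars. Its quotient $M^{\Sch}(Q,\bfd)$ is a smooth algebraic space, in general not separated (see e.g.\ \cite{KS25}). It contains the moduli space of stable representations, for every choice of stability, as an open subset.

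The Schur representations lie between two classes that are counted by polynomials in $q$: the absolutely stable representations, by a theorem of Reineke \cite{Re06}, and the absolutely indecomposable ones, by a theorem of Kac \cite{Ka83}. So one might expect $M^{\Sch}(Q,\bfd)$ to be weakly pure. We show that this holds precisely in finite and tame type, and that it fails as badly as possible for every wild quiver.

\begin{theorem}\label{thm:intro1} (See Theorem \ref{thm:main}.)
Let $Q$ be a connected quiver without oriented cycles.

\medskip

{\rm (i)} If $Q$ is of Dynkin or Euclidean type, then $M^{\Sch}(Q,\bfd)$ is weakly pure for all $\bfd$.

\medskip

{\rm (ii)} Otherwise, let $Y$ be any smooth projective variety over $\bF_q$ and $\alpha$ any eigenvalue of $F$ on $H^*(\bar Y,\bQ_l)$. Then there exist a dimension vector $\bfd$ and an integer $j$ such that $\alpha q^j$ is an eigenvalue of $F$ on the $l$-adic cohomology of $M^{\Sch}(Q,\bfd)$.

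\medskip

The same statements hold for the variety $X(Q,\bfd)$.
\end{theorem}

Thus weak purity detects the representation type of a quiver. Here is a concrete consequence, to be compared with the strong purity of the spaces of stable configurations treated in \cite{BJ12}.

\begin{corollary} (See Corollary \ref{cor:config}.)
Consider the variety of $n$-tuples of subspaces of a vector space, of given dimensions, having trivial stabilizer in the projective linear group. It is weakly pure if $n\le4$. For $n=5$ and suitable dimensions, any prescribed Weil $q$-number of weight one is, up to a power of $q$, an eigenvalue of $F$ on its cohomology.
\end{corollary}

The paper is organized as follows. In the first section we refine weak purity by recording the set of all eigenvalues of $F$ modulo powers of $q$. This set is unchanged by torsors, and can only decrease on passing to the fixed points of a torus. In the second section we produce the eigenvalue $\alpha$ from a bipartite quiver that depends on $Y$. That step follows the pattern by which Belkale and Brosnan \cite{BB03} disproved Kontsevich's conjecture on graph hypersurfaces: one isolates configurations of points and lines by linear elimination, and then uses the constructions of von Staudt which underlie Mn\"ev's theorem \cite{Mn88}.

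The main work is to pass from these auxiliary quivers to a quiver fixed in advance. The usual embeddings between categories of representations do not suffice for this. They realize one moduli space as a locally closed subspace of another, and such an inclusion gives no control on cohomology. We need to recover \emph{all} Schur representations of a given dimension vector, or all those fixed by a torus. The third section does this for the quiver $K_3$ with two vertices and three parallel arrows.

\begin{theorem} (See Theorem \ref{thm:kron}.)
Let $\Gamma$ be a connected bipartite quiver with at least three arrows, and $\bfd$ a dimension vector with positive entries, equal to $1$ at some source. Then $X(\Gamma,\bfd)$ is obtained from some $X(K_3,\bfe)$ by twice taking the fixed points of a torus and removing a direct factor which is a product of general linear groups.
\end{theorem}

The fourth section treats the other wild quivers. We show that, for suitable dimension vectors, all Schur representations lie in the perpendicular category of one exceptional representation. This allows an induction on the number of vertices.

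\medskip

Several of our tools come from earlier work. The description of torus fixed points by graded representations is due to Reineke and Weist, see \cite{Re08,We13}. The comparison of wild quivers through perpendicular categories goes back to Strauss \cite{St91} and to Crawley-Boevey and Kerner \cite{CK94}; reductions that are birational, which would not suffice here, are due to Schofield \cite{Sc01}. The closest analogue of Theorem \ref{thm:intro1} known to us concerns quiver Grassmannians: every projective variety is one \cite{Re13}, and Ringel \cite{Ri18} showed that any wild quiver without oriented cycles may be used. There the variety is encoded in the entries of a chosen representation. In our setting, the only choice is that of a dimension vector.

We do not settle the conjecture of \cite{Re08} that the stable moduli spaces have cell decompositions in the coprime case. Our theorem shows that its analogue for Schur representations is false for every wild quiver without oriented cycles. Two further questions that we leave open are stated in Remarks \ref{rem:final}.

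\section{\bf Eigenvalues of Frobenius up to Tate twist}

\subsection{Torsors and torus actions}

We fix $\bF=\bF_q$, an algebraic closure $\bar\bF$, and a prime $l$ not dividing $q$. For a variety $X$ over $\bF$ we write $H^*(X)$ for $H^*(\bar X,\bar\bQ_l)$, and similarly for equivariant cohomology.

\begin{definition}
For a smooth variety $X$, let $\Eig(X)\subset\bar\bQ_l^\times/q^{\bZ}$ be the set of classes $[\alpha]$ of the eigenvalues $\alpha$ of $F$ on $H^*(X)$.
\end{definition}

The weights of $H^*(X)$ are non-negative \cite{De80}. Hence $X$ is weakly pure if and only if $\Eig(X)$ consists of classes of roots of unity.

\begin{lemma}\label{lem:torsor}
Let a split connected reductive group $G$ act on a smooth variety $X$. Then $\Eig(X)$ is also the set of classes of eigenvalues of $F$ on $H^*_G(X)$. In particular, if $X\to Y$ is a $G$-torsor, then $\Eig(X)=\Eig(Y)$.
\end{lemma}

\begin{proof}
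The eigenvalues of $F$ on $H^*(BG)$ are powers of $q$ (a result of Deligne, see \cite[Section 1]{BJ12}). Fix a class $\kappa$, and denote by a subscript $\kappa$ the sum of the generalized eigenspaces for the eigenvalues in $\kappa$. The Leray spectral sequence of $EG\times^GX\to BG$ has a direct summand
$$
E_2^{s,t}=H^s(BG)\otimes H^t(X)_\kappa\ \Longrightarrow\ H^{s+t}_G(X)_\kappa .
$$
So $H^*(X)_\kappa=0$ implies $H^*_G(X)_\kappa=0$. Conversely, if $t$ is minimal with $H^t(X)_\kappa\ne0$, then $E_2^{0,t}$ survives to $E_\infty$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $T$ be a split torus, and $X$ an open $T$-stable subset of a $T$-module. Then $\Eig(X^T)\subset\Eig(X)$.
\end{lemma}

\begin{proof}
This is the usual localization argument. Replacing $T$ by a general one-parameter subgroup, we may assume that $T=\bG_m$. Let $c$ generate $H^2(BT)$. The open set $X^o=X\setminus X^T$ is covered by finitely many subsets $\{f\ne0\}$, where $f$ is a linear form of non-zero weight. The class $c$ vanishes on each of them, so it is nilpotent in $H_T^*(X^o)$. By the Gysin sequence of a $\bG_m$-torsor, multiplication by $c$ is injective on $H^i_T(X^o)$ for $i\ge2\dim X$. So these groups vanish.

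Let $e$ be the codimension of the smooth subvariety $X^T$. It follows that the Gysin map $H_T^{i-2e}(X^T)(-e)\to H^i_T(X)$ is bijective for large $i$. Each element of $\Eig(X^T)$ occurs in $H_T^*(X^T)=H^*(BT)\otimes H^*(X^T)$ in arbitrarily large degrees. We conclude by Lemma \ref{lem:torsor}.
\end{proof}

\subsection{Schur representations}

Let $Q$ be a quiver without oriented cycles, and $\bfd=(d_i)\ne0$ a dimension vector. The group $G(\bfd)=\prod_i\GL(d_i)$ acts on
$$
R(Q,\bfd)=\bigoplus_{i\to j}\Hom(\bF^{d_i},\bF^{d_j})
$$
through its quotient $PG(\bfd)$ by the scalars. The Euler form satisfies
$$
\langle\bfdim M,\bfdim N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).
$$

The Schur representations form an open subset $X(Q,\bfd)$ of $R(Q,\bfd)$. Its points have trivial scheme-theoretic stabilizers in $PG(\bfd)$, and its orbits have codimension $1-\langle\bfd,\bfd\rangle$. The cohomology of the quotient $M^{\Sch}(Q,\bfd)$ is $H^*_{PG(\bfd)}(X(Q,\bfd))$. By Lemma \ref{lem:torsor}, it has the same classes of eigenvalues as $H^*(X(Q,\bfd))$. So we work from now on with the varieties $X(Q,\bfd)$, and we put
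$$
\Eig(Q,\bfd)=\Eig(X(Q,\bfd)),\qquad \Eig(Q)=\bigcup_\bfd\Eig(Q,\bfd).
$$
Transposition of matrices shows that $Q$ and the opposite quiver have the same set $\Eig$.

\begin{lemma}\label{lem:reflect}
Assume that $X(Q,\bfd)$ is not empty.

{\rm (i)} If $\langle\bfd,\bfd\rangle>0$, then $\Eig(Q,\bfd)=\{[1]\}$.

{\rm (ii)} If $\langle\bfd,\bfd\rangle\le0$ and $\bfe$ is the image of $\bfd$ under the inverse Coxeter transformation, then $\Eig(Q,\bfe)=\Eig(Q,\bfd)$.
\end{lemma}

\begin{proof}
In case (i) all orbits are open, so $X(Q,\bfd)$ is a $PG(\bfd)$-torsor over a point.

For (ii), it suffices to treat the reflection at one source $i$; this preserves $\langle\bfd,\bfd\rangle$. A Schur representation $M$ of dimension vector $\bfd$ is not simple, so it has no simple direct summand. Hence $M_i\to\bigoplus_{i\to j}M_j$ is injective. Replacing this map by its image makes $X(Q,\bfd)$ a $\GL(d_i)$-torsor over an open subset of the product of an affine space and a Grassmannian. For the reflected quiver and dimension vector, we replace the surjection $\bigoplus M_j\to M_i'$ by its kernel. This gives a torsor over the same open subset, since the reflection functor \cite{BGP73} preserves the endomorphism ring of a representation without simple summand at $i$. Now apply Lemma \ref{lem:torsor}.
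\end{proof}

\section{\bf Schur representations of bipartite quivers}

A quiver is \emph{bipartite} if its vertices form two sets $I$ and $J$, the sources and the sinks, and all arrows go from $I$ to $J$. Given $I$, $J$ and $m=(m_{ij})$, let $\Gamma_m$ be the bipartite quiver with $m_{ij}$ arrows from $i$ to $j$. In this section $k$ is an arbitrary finite field, and $r=|k|$.

\begin{proposition}\label{prop:count}
Let $Z$ be an affine scheme of finite type over $\bZ$. There exist sets $I,J$ with at least two elements each, a dimension vector $\bfd$ with entries in $\{1,2,3\}$ and equal to $1$ at some source, and polynomials $\Delta\ne0$ and $a_m$ in $\bZ[t]$, such that
$$
\Delta(r)\,|Z(k)|=\sum_{m\in\{1,\dots,10\}^{I\times J}}a_m(r)\,|X(\Gamma_m,\bfd)(k)|
$$
for all finite fields $k$.
\end{proposition}

We first recall how to encode $Z$ by points and lines. A \emph{frame} in a projective space consists of five distinct points $p_1,\dots,p_5$ such that
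\begin{equation}\label{eqn:frame}
p_3\in p_1p_2,\qquad p_4\notin p_1p_2,\qquad p_5\in p_1p_4 .
\end{equation}
The frames of $\bP^2(k)$ correspond to the quadruples $(p_2,\dots,p_5)$ in general position, so $\PGL_3(k)$ permutes them simply transitively.

A \emph{construction} consists of an integer $n\ge5$ and, for each $c\le n$, finitely many requirements of the form $p_c\in p_ap_b$ or $p_c\notin p_ap_b$, with $a<b<c$. For $c\le5$ these are the requirements (\ref{eqn:frame}). The pairs $(a,b)$ that occur are the \emph{lines} of the construction. A \emph{realization} is a sequence of points $p_1,\dots,p_n$ that begins with a frame and satisfies all requirements.

\begin{lemma}\label{lem:staudt}
There is a construction with the following properties, for all $k$.

{\rm (a)} Each $p_c$ with $c>5$ is required to lie on at least one line.

{\rm (b)} If $c>5$ and $p_1,\dots,p_{c-1}\in\bP^2(k)$ begin with a frame and satisfy their requirements, then $p_a\ne p_b$ for each line $(a,b)$ occurring in a requirement on $p_c$.

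{\rm (c)} The realizations in $\bP^2(k)$ with a given frame are in bijection with $Z(k)$.
\end{lemma}

\begin{proof}
Define $Z$ by equations $f=g$, where $f,g$ are built from $0$, $1$ and the variables by sums and products. Choose affine coordinates such that $p_1=(0,0)$, $p_2=(1,0)$, $p_4=(0,1)$, and $p_3,p_5$ are the horizontal and vertical points at infinity. Write $[x]=(x,0)$.

For each variable we add a point lying on $p_1p_2$ and not on $p_3p_5$. Given $[x]$ and $[y]$, we add successively the points
\begin{gather*}
D_x=[x]p_4\cap p_3p_5,\qquad D_1=p_2p_4\cap p_3p_5,\qquad [y]'=[y]D_1\cap p_1p_4,\\
u=[x]p_5\cap[y]'p_3,\qquad uD_1\cap p_1p_2,\qquad [y]'D_x\cap p_1p_2 .
\end{gather*}
Here $D_x$ is the direction $(x,-1)$, $[y]'=(0,y)$ and $u=(x,y)$; the last two points are $[x+y]$ and $[xy]$. For all $x,y$, each of these lines joins two distinct points, and each intersection is that of two distinct lines. Finally, we impose an equation $x=y$ by adding a point required to lie on $p_1p_2$, on $[x]p_5$ and on $[y]p_5$.
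\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Fix a construction as above, with $n$ points and $\nu$ lines. The sources will be a vertex $\sigma$ of dimension $1$, vertices $M_1,\dots,M_5$ of dimension $2$, and a vertex $L_{ab}$ of dimension $3$ for each line. The sinks will be a vertex $\omega$ of dimension $1$ and vertices $N_1,\dots,N_n$ of dimension $2$. We denote a vertex $v$ and the space $k^{d_v}$ by the same symbol.

\medskip

\noindent\emph{Step 1: elimination.} Let $\mathcal E$ be the space of those elements of $\prod_v\End(v)$ that vanish on $\sigma$. A representation $V$ is Schur if and only if $\End(V)\cap\mathcal E=0$. For a subspace $U$ of dimension $u$, put $\mu(U)=(-1)^ur^{u(u-1)/2}$. The sum of $\mu(U)$ over all subspaces of a vector space $W$ is $1$ if $W=0$, and $0$ otherwise.

By a $U$-\emph{module} we mean a vector space $A$ with a linear map $U\to\End(A)$, and we write $h(A,B)=\dim\Hom_U(A,B)$. A subspace $U\subset\mathcal E$ makes each vertex a $U$-module, and so defines a vector $h(U)=(h(i,j))\in\{0,\dots,9\}^{I\times J}$. The representations $V$ with $U\subset\End(V)$ form a linear space of dimension $m\cdot h(U)=\sum m_{ij}h(i,j)$. Therefore
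$$
|X(\Gamma_m,\bfd)(k)|=\sum_hc_h(k)\,r^{m\cdot h},\qquad\text{where}\quad c_h(k)=\sum_{h(U)=h}\mu(U).
$$
The matrix $(t^{m\cdot h})$, for $m\in\{1,\dots,10\}^{I\times J}$, is a tensor power of a Vandermonde matrix, so its determinant $\delta(t)$ is non-zero. By Cramer's rule, each $\delta(r)c_h(k)$ is a linear combination of the numbers $|X(\Gamma_m,\bfd)(k)|$, with coefficients given by polynomials in $r$ independent of $k$.

It remains to express $|Z(k)|$ through the $c_h(k)$. Let $\mathcal H$ be the set of vectors $h$ satisfying the following conditions.

\medskip

(H1) $h(\sigma,\omega)=h(\sigma,N_c)=h(M_c,\omega)=h(L_{ab},\omega)=1$ for all indices.

(H2) For $c,c'\le5$, we have $h(M_c,N_{c'})=2$ if $c=c'$, and $h(M_c,N_{c'})=1$ otherwise.

(H3) $h(L_{ab},N_c)=2$ if $c\in\{a,b\}$ or if $p_c\in p_ap_b$ is required, and $h(L_{ab},N_c)=1$ if $p_c\notin p_ap_b$ is required.

\medskip

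\noindent\emph{Step 2: the subspaces $U$ with $h(U)\in\mathcal H$.} For $\chi\in U^*$, let $\one_\chi$ be the one-dimensional module with character $\chi$, and put $\one=\one_0$. For a non-zero subspace $\Lambda\subset U^*$, let $C(\Lambda)=k\oplus\Lambda^*$, with the action $u\cdot(s,\xi)=(0,s\,u|_\Lambda)$. All its composition factors are $\one$. If $\lambda$ is a point of the projective space $\bP(U^*)$ of lines in $U^*$, then
\begin{equation}\label{eqn:inc}
h(C(\Lambda),C(\lambda))=2\ \text{ if }\lambda\subset\Lambda,\qquad h(C(\Lambda),C(\lambda))=1\ \text{ otherwise.}
\end{equation}
We claim that $h(U)\in\mathcal H$ if and only if there is a realization $(\lambda_c)$ in $\bP(U^*)$ such that
\begin{equation}\label{eqn:shape}
\omega\cong\one,\quad N_c\cong C(\lambda_c),\quad M_c\cong N_c\ \ (c\le5),\quad L_{ab}\cong C(\lambda_a+\lambda_b).
\end{equation}
Sufficiency follows from (\ref{eqn:inc}). Assume now that $h(U)\in\mathcal H$. Since $\sigma\cong\one$, condition (H1) shows that $\omega\cong\one$, and that $N_c$ has a unique submodule isomorphic to $\one$. Let $\one_{\chi_c}$ be the quotient. If $\chi_c=0$, then $N_c\cong C(\lambda_c)$ for a unique point $\lambda_c$. We use two observations.

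\smallskip

($*$) If $h(A,\one)=1$ and $h(A,N_c)=2$, then some map $A\to N_c$ does not land in the submodule $\one$. So $\one_{\chi_c}$ is a quotient of $A$. If $\chi_c=0$, this map is onto $N_c$.

\smallskip

($**$) If $\dim A=3$, $h(A,\one)=1$, and $A$ has quotients $C(\lambda)$ and $C(\lambda')$ with $\lambda\ne\lambda'$, then $A\cong C(\lambda+\lambda')$. Indeed, the two kernels are distinct lines, and after rescaling the two maps induce the same map to $\one$. So $A$ embeds in the fiber product of $C(\lambda)$ and $C(\lambda')$ over $\one$, which is $C(\lambda+\lambda')$.

\smallskip

Let $c\le5$. If $\chi_c=0$, then $M_c\cong N_c$ by ($*$). If $\chi_c\ne0$, then $M_c$ has the two quotients $\one$ and $\one_{\chi_c}$, so it is their direct sum; as $h(M_c,N_c)=2$, the same holds for $N_c$. Thus $M_c\cong N_c$ in both cases, and $N_1,\dots,N_5$ are pairwise non-isomorphic by (H2). In particular, the non-zero characters among $\chi_1,\dots,\chi_5$ are distinct.

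Apply ($*$) to $A=L_{12}$ and $c=1,2,3$. Let $e$ be the number of non-zero characters among $\chi_1,\chi_2,\chi_3$. Then $L_{12}$ has $e$ composition factors different from $\one$. The factor $\one$ occurs at least once if $e=3$, at least twice if $e=2$, and three times if $e=1$, by ($**$). As $\dim L_{12}=3$, we get $e=0$. The same argument applies to $L_{14}$ and $c=1,4,5$. By ($**$) and (\ref{eqn:inc}), the points $\lambda_1,\dots,\lambda_5$ form a frame. Let $\Pi$ be the plane that they span.

Let $c>5$. Assume that $\lambda_1,\dots,\lambda_{c-1}$ are defined, lie in $\Pi$ and satisfy their requirements. For each line $(a,b)$ in a requirement on $p_c$, we have $\lambda_a\ne\lambda_b$ by Lemma \ref{lem:staudt}(b), and hence $L_{ab}\cong C(\lambda_a+\lambda_b)$. By Lemma \ref{lem:staudt}(a) and ($*$), it follows that $\chi_c=0$. By (H3) and (\ref{eqn:inc}), the point $\lambda_c$ satisfies its requirements, so it lies in $\Pi$. The claim follows by induction.

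\medskip

\noindent\emph{Step 3: counting.} In the situation (\ref{eqn:shape}), the common kernel of the $\lambda_c$ acts by zero on all vertices, so it is zero. Hence $\Pi=\bP(U^*)$, $\dim U=3$ and $\mu(U)=-r^3$.

A subspace $U$ as above, together with a basis, amounts to a realization in $\bP^2(k)$ and, on each vertex, a module structure of the isomorphism type given by (\ref{eqn:shape}). There are $|\PGL_3(k)|\,|Z(k)|$ realizations. The automorphism group of $C(\Lambda)$ has order $(r-1)r^{\dim\Lambda}$. So there are $r^2-1$ structures on a vertex of dimension $2$, and $(r^3-1)(r^3-r)$ on a vertex of dimension $3$. Dividing by $|\GL_3(k)|$, we obtain
$$
(r-1)\sum_{h\in\mathcal H}c_h(k)=-r^3(r^2-1)^{n+5}\big((r^3-1)(r^3-r)\big)^{\nu}\,|Z(k)|.
$$
Together with Step 1, this proves the proposition.
\end{proof}

\begin{corollary}\label{cor:bip}
Let $Y$ be a smooth projective variety over $\bF$, and $[\alpha]\in\Eig(Y)$. Then $[\alpha]\in\Eig(\Gamma,\bfd)$ for some connected bipartite quiver $\Gamma$ with at least three arrows, and some $\bfd$ with positive entries, equal to $1$ at a source.
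\end{corollary}

\begin{proof}
Partition $Y$ into affine locally closed subsets, and let $Z$ be their disjoint union, viewed as a scheme over $\bZ$. Then $|Z(\bF_{q^s})|=f\,|Y(\bF_{q^s})|$ for all $s\ge1$, where $f$ is the degree of $\bF$ over its prime field.

For a smooth variety $X$ of dimension $N$, the trace formula and Poincar\'e duality express $|X(\bF_{q^s})|$ as the alternating sum of the $(q^N/\beta)^s$, where $\beta$ runs over the eigenvalues of $F$ on $H^*(X)$. The functions $s\mapsto\gamma^s$ are linearly independent. So we may take $k=\bF_{q^s}$ in Proposition \ref{prop:count}, and keep on both sides only the terms $\gamma^s$ with $[\gamma]=[\alpha]^{-1}$.

Different cohomology groups of $Y$ have no common eigenvalue, by \cite{De74}. Hence what remains on the left is $f\Delta(q^s)\,\alpha^{-s}\,P(q^s)$ for a non-zero Laurent polynomial $P$. Therefore $[\alpha]\in\Eig(\Gamma_m,\bfd)$ for some $m$.
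\end{proof}

\section{\bf The Kronecker quiver with three arrows}

Let $K_m$ be the quiver with one source, one sink and $m$ arrows. For $n\ge2$, let $\Theta_n$ be the quiver with vertices $-,+,1,2$, with one arrow from each of $\pm$ to $1$, and with $n+1$ arrows from $1$ to $2$. We only use dimension vectors of $\Theta_n$ that have positive entries and equal $1$ at $\pm$. A representation $W$ then consists of spaces $W_1,W_2$, vectors $w_\pm\in W_1$, and maps $a_0,\dots,a_n:W_1\to W_2$. All constructions below are defined over $\bF$, and statements on endomorphisms are checked over $\bar\bF$.

\begin{proposition}\label{prop:theta}
Let $\Gamma$ be a connected bipartite quiver with $n+1\ge3$ arrows, and $\bfd$ a dimension vector with positive entries, equal to $1$ at a source $\sigma$. There exist a dimension vector $\bfd'$ of $\Theta_n$ and a linear action of a split torus $T$ on $R(\Theta_n,\bfd')$ that preserves $X(\Theta_n,\bfd')$, such that
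$$
X(\Theta_n,\bfd')^T\cong\bG_m^2\times X(\Gamma,\bfd).
$$
\end{proposition}

\begin{proof}
Let the arrows of $\Gamma$ be $i_p\to j_p$ for $0\le p\le n$. Put $V_v=\bF^{d_v}$, $W_1=\bigoplus_{i\in I}V_i$ and $W_2=\bigoplus_{j\in J}V_j$. An element $t$ of $T=\bG_m^{I\sqcup J}$ acts on $V_v$ by the scalar $t_v$. Let it act on representations by
$$
w_\pm\mapsto t_\sigma^{-1}\,t\,w_\pm,\qquad a_p\mapsto t_{i_p}t_{j_p}^{-1}\,t\,a_p\,t^{-1}.
$$
This is a base change followed by a rescaling of the arrows, so it preserves the Schur locus. A representation $W$ is fixed if and only if $w_\pm\in V_\sigma$ and $a_p\in\Hom(V_{i_p},V_{j_p})$ for all $p$. In that case the $a_p$ form a representation $V$ of $\Gamma$.

If $W$ is Schur, then $w_\pm\ne0$ and $V$ is Schur. Conversely, assume these two conditions. The space $\End(W)$ is stable under conjugation by $T$, and its part of weight zero is $\End(V)$. An element of non-zero weight has a single non-zero component, which is a map $V_i\to V_{i'}$ between distinct sources or a map $V_j\to V_{j'}$ between distinct sinks. In the first case its image is killed by all $a_p$. In the second case it kills the images of all $a_p$. Either way $V$ has a simple direct summand, a contradiction. So $W$ is Schur.
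\end{proof}

We now encode $\Theta_n$ in $K_3$. A representation of $K_3$ consists of three maps $x,y,z$ from a space of \emph{source vectors} to a space of \emph{sink vectors}. For $j\ge0$, let $P_j$ be the following representation of $K_2$: its source vectors are the polynomials in $t$ of degree $<j$, its sink vectors are those of degree $\le j$, the map $x$ is the inclusion, and $y$ is multiplication by $t$. The morphisms $P_j\to P_{j'}$ are the multiplications by polynomials of degree $\le j'-j$. In particular, they vanish if $j>j'$, they are scalars if $j=j'$, and every non-zero one is injective.

Put $c=n+2$. To a representation $W$ of $\Theta_n$ we associate a representation $\Psi(W)$ of $K_3$. As a representation of $K_2$, it is
$$
D_-\oplus D_+\oplus M_1\oplus M_2\oplus P_0^{\oplus2(c-1)},
$$
where $D_\pm=P_c$, $M_1=P_{n+1}\otimes W_1$ and $M_2=P_n\otimes W_2$. The basis vectors of the last summand will be called \emph{leaves}. Let $e_-$ be the source vector $t^{c-1}$ of $D_-$, and $e_+$ the source vector $t^0$ of $D_+$. We define $z$ by
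$$
z(e_-)=t^0\otimes w_-,\qquad z(e_+)=t^{n+1}\otimes w_+,\qquad z(t^p\otimes w)=t^p\otimes a_p(w),
$$
for $w\in W_1$ and $0\le p\le n$. The first two values lie in $M_1$, and the last one in $M_2$. The map $z$ vanishes on $M_2$, and sends the remaining $2(c-1)$ monomial source vectors of $D_-\oplus D_+$ bijectively to the leaves.

\begin{lemma}\label{lem:psi}
$\Psi(W)$ is Schur if and only if $W$ is Schur.
\end{lemma}

\begin{proof}
Clearly $\End(W)$ embeds in $\End(\Psi(W))$. Assume that $W$ is Schur; then the images of the $a_p$ span $W_2$. Let $\varphi\in\End(\Psi(W))$.

Since $\Hom(P_j,P_0)=0$ for $j>0$, the map $\varphi$ preserves $N=D_-\oplus D_+\oplus M_1\oplus M_2$. So it preserves the space $z^{-1}(N)$, which is spanned by $e_-$, $e_+$ and the source vectors of $M_1\oplus M_2$.

A non-zero morphism $P_j\to P_c$ with $j\ge2$ cannot send all source vectors into a line. Hence the components of $\varphi$ from $M_1\oplus M_2$ to $D_\pm$ vanish. The component $D_\mp\to D_\pm$ is a scalar and sends $e_\mp$ to a multiple of $e_\pm$, so it vanishes too. Finally, there are no morphisms from $D_\pm$ to $M_1\oplus M_2$, nor from $M_1$ to $M_2$. Thus $\varphi$ is a scalar $s_\pm$ on $D_\pm$, equals $1\otimes\varphi_1$ on $M_1$, and equals $1\otimes\varphi_2+\psi$ on $M_2$, for some $\psi:M_2\to M_1$.

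Applying $\varphi z=z\varphi$ to $t^p\otimes w$, we get
$$
\varphi_2a_p=a_p\varphi_1,\qquad\psi(t^p\otimes a_pw)=0 .
$$
The restriction of $\psi$ to $P_n\otimes a_pw$ is zero or injective, so it is zero. Hence $\psi=0$. Applying the same relation to $e_\pm$ gives $\varphi_1w_\pm=s_\pm w_\pm$, and on the other source vectors of $D_\pm$ it shows that $\varphi=s_\pm$ on the corresponding leaves. So $\varphi$ comes from an endomorphism of $W$, and is a scalar.
\end{proof}

The summands $D_\pm$ are there to force every graded Schur representation to have the shape of some $\Psi(W)$.

\begin{proposition}\label{prop:k3}
Let $\bfd'$ be a dimension vector of $\Theta_n$ as above, and let $\bfe=\bfdim\Psi(W)$ for $W\in R(\Theta_n,\bfd')$. There is a linear action of $T=\bG_m^2$ on $R(K_3,\bfe)$ that preserves $X(K_3,\bfe)$, such that
$$
X(K_3,\bfe)^T\cong H\times X(\Theta_n,\bfd')
$$
for some product $H$ of general linear groups.
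\end{proposition}

\begin{proof}
We grade the two underlying spaces of $\Psi(W)$ by $\bZ^2$. The monomial $t^p$ has degree
$$
(p-c+1,0)\text{ in }D_-,\quad(p+n+1,0)\text{ in }D_+,\quad(p,1)\text{ in }M_1,\quad(p,2)\text{ in }M_2 .
$$
A leaf $z(v)$ has degree $\deg v+(0,1)$. Then $x,y,z$ are homogeneous of degrees $(0,0)$, $(1,0)$, $(0,1)$.

The grading and a rescaling of $y$ and $z$ define an action of $T$. Its fixed points are all the representations on these graded spaces for which $x,y,z$ have these three degrees. Inspecting the degrees, we see that such a representation has homogeneous components of three kinds only:

\smallskip

(1) the components of $x$ and $y$ within each of $D_-$, $D_+$, $M_1$, $M_2$;

(2) one component of $z$ into each leaf;

(3) the components of $z$ occupied by $w_\pm$ and the $a_p$ in $\Psi(W)$.

\smallskip

The components of kinds (1) and (2) are maps between spaces of equal dimension. They form a forest with four trees, whose vertices are the homogeneous pieces. Choose a root in each tree, and let $H$ be the product of the general linear groups of the other pieces. Then $(h,W)\mapsto h\cdot\Psi(W)$ is an isomorphism from $H\times R(\Theta_n,\bfd')$ onto the set of fixed points at which all components of kinds (1) and (2) are invertible. By Lemma \ref{lem:psi}, it remains to show that every $M\in X(K_3,\bfe)^T$ lies in this set.

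Each leaf receives a single component. That component is non-zero, since $M$ has no simple direct summand. For the same reason, $x$ maps the source vector $v$ of degree $(1-c,0)$ onto the sink piece of that degree, which receives no other component. The sum of all homogeneous pieces other than those of $v$, $xv$ and $zv$ is therefore a subrepresentation. The quotient $\bar M$ has basis $v,xv,zv$, and the single relation $yv=0$.

Suppose that $yv'=0$ for a non-zero source vector $v'$ of $M$. Then $v\mapsto v'$ defines a morphism $\bar M\to M$, and hence a non-zero endomorphism of $M$ of rank at most $3$. This is impossible, as $M$ is Schur and $\dim M>3$. So $y$ is injective.

The source vector of degree $(n+c,0)$ gives in the same way a quotient with the single relation $xv=0$. So $x$ is injective as well, and all components of kind (1) are invertible.
\end{proof}

\begin{theorem}\label{thm:kron}
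Let $\Gamma$ and $\bfd$ be as in Proposition \ref{prop:theta}. Then $X(\Gamma,\bfd)$ is obtained from some $X(K_3,\bfe)$ by twice taking the fixed points of a torus and removing a direct factor which is a product of general linear groups. Moreover, $\Eig(\Gamma,\bfd)\subset\Eig(K_m)$ for all $m\ge3$.
\end{theorem}

\begin{proof}
The first assertion combines Propositions \ref{prop:theta} and \ref{prop:k3}. Lemmas \ref{lem:torsor} and \ref{lem:fixed} then give
$$
\Eig(\Gamma,\bfd)\subset\Eig(\Theta_n,\bfd')\subset\Eig(K_3,\bfe).
$$
Finally, $X(K_3,\bfe)$ is the fixed locus in $X(K_m,\bfe)$ of the group $\bG_m$ that rescales all arrows but three.
\end{proof}

\section{\bf The $l$-adic cohomology of moduli of Schur representations}

We begin by recalling some results on wild quivers; see \cite{Ke96} for a survey. A connected quiver without oriented cycles is \emph{wild} if it is neither Dynkin nor Euclidean. The wild quivers with two vertices are the $K_m$ with $m\ge3$.

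Representations are taken over $\bar\bF$, and $\tau$ denotes the Auslander--Reiten translation. An indecomposable representation is preprojective, preinjective or regular. It is \emph{exceptional} if it has no self-extensions, and then it is Schur. Preprojective and preinjective indecomposables are exceptional. For $E$ exceptional, we put
$$
E^\perp=\{M\mid\Hom(E,M)=\Ext^1(E,M)=0\}.
$$
This subcategory is closed under kernels, cokernels and extensions. We use the following two facts.

\medskip

(W1) (\cite{Ri88,GL91,St91}; see also \cite{Ri07}.) Let $Q$ be wild with $N\ge3$ vertices. Then there is a regular exceptional representation $E$ whose Auslander--Reiten sequence
$$
0\longrightarrow\tau E\longrightarrow B\longrightarrow E\longrightarrow0
$$
has an indecomposable middle term $B$. For any such $E$, the category $E^\perp$ is equivalent to that of representations of a connected wild quiver $Q'$ with $N-1$ vertices.

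\medskip

(W2) (\cite{Ba86,Ke89}; see also \cite{Ke96,Ri11}.) Let $R$ and $M$ be indecomposable representations of a wild quiver, with $R$ regular and $M$ not preprojective. Then $\Hom(\tau^{-s}R,M)\ne0$ and $\Ext^1(\tau^{-s}R,M)=0$ for all large $s$.

\medskip

Fix $Q$, $E$, $B$ and $Q'$ as in (W1), and put $\cW=E^\perp$. By the Auslander--Reiten formulas,
\begin{equation}\label{eqn:perp}
\cW=\{M\mid\Hom(M,\tau E)=\Ext^1(M,\tau E)=0\},
\end{equation}
and $\Hom(E,\tau E)=0$. The connecting map $\Hom(E,E)\to\Ext^1(E,\tau E)$ is a non-zero map between lines, so $B\in\cW$. We write $\tau_\cW$ for the Auslander--Reiten translation of $\cW$.

The next proposition is the key step. It shows that a Schur representation is forced into $\cW$ by its dimension vector alone.

\begin{proposition}\label{prop:forced}
Assume that $B$ is not preprojective in $\cW$. Let $R\in\cW$ be a Schur representation with $\langle\bfdim R,\bfdim R\rangle\le0$, and put $R_s=\tau_\cW^{-s}R$. For all large $s$, every Schur representation of $Q$ with dimension vector $\bfd=\bfdim R_s$ lies in $\cW$.
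\end{proposition}

\begin{proof}
Note that $R$ is regular in $\cW$, and that $\langle\bfd,\bfd\rangle\le0$. We first show that, for large $s$,
\begin{equation}\label{eqn:pos}
\langle\bfd,\bfdim I\rangle>0\quad\text{for every non-zero quotient $I$ of $E$.}
\end{equation}
Only finitely many dimension vectors occur, so we may fix $I$. By (W2) applied in $\cW$, we have $\Ext^1(R_s,B)=0$ for large $s$. As $I$ is a quotient of $B$ and $\Ext^2$ vanishes, we get $\Ext^1(R_s,I)=0$.

Next, form the universal extension
$$
0\longrightarrow(\tau E)^{\oplus e}\longrightarrow\tilde I\longrightarrow I\longrightarrow0,\qquad e=\dim\Ext^1(I,\tau E).
$$
We have $\Hom(I,\tau E)\subset\Hom(E,\tau E)=0$, and $\tau E$ is exceptional. So $\tilde I\in\cW$ by (\ref{eqn:perp}). Again by (\ref{eqn:perp}), $\Hom(M,\tilde I)\cong\Hom(M,I)$ for all $M\in\cW$. In particular, there is a non-zero morphism $B\to\tilde I$. Its image lies in $\cW$, and has no preprojective direct summand there, because $B$ is not preprojective. By (W2), $R_s$ has a non-zero morphism to this image for large $s$. Hence $\Hom(R_s,I)\ne0$, which proves (\ref{eqn:pos}).

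Now let $M$ be a Schur representation of dimension vector $\bfd$. Since $R_s\in\cW$, we have $\langle\bfdim E,\bfd\rangle=0$. So it suffices to show that $\Hom(E,M)=0$. Suppose that some morphism $E\to M$ has a non-zero image $I$. By (\ref{eqn:pos}), there is a non-zero morphism $M\to I$. The composite $M\to I\subset M$ is a non-zero scalar, so $I=M$. Then (\ref{eqn:pos}) contradicts $\langle\bfd,\bfd\rangle\le0$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\Phi$ be the equivalence from representations of $Q'$ to $\cW$. Let $\bfd'$ be a dimension vector of $Q'$, and $\bfd$ the corresponding one of $Q$. If all Schur representations of dimension vector $\bfd$ lie in $\cW$, then $\Eig(Q,\bfd)=\Eig(Q',\bfd')$.
\end{lemma}

\begin{proof}
The indecomposable projective objects of $\cW$ are exceptional representations of $Q$. Their orbits are open, so they are defined over $\bF$ by Lang's theorem, with endomorphism ring $\bF$. Let $P$ be their direct sum over $\bF$. The algebra $\End(P)^{\rm op}$ is split and basic, and becomes the path algebra of $Q'$ over $\bar\bF$. Hence it is the path algebra $\bF Q'$, and we may take $\Phi=P\otimes_{\bF Q'}-$.

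Since $\Phi$ is exact, $P$ is projective over $\bF Q'$. So $\Phi(M')_i=\bigoplus_j(M'_j)^{\oplus c_{ij}}$ for fixed integers $c_{ij}$, and the arrows of $Q$ act by matrices of linear combinations of paths. Thus $\Phi$ defines over $\bF$ a morphism $X'=X(Q',\bfd')\to X=X(Q,\bfd)$. It is equivariant for an embedding of $G'=G(\bfd')$ into $G=G(\bfd)$.

Consider the induced morphism
$$
f:G\times^{G'}X'\longrightarrow X .
$$
The map $\bfd'\mapsto\bfd$ is injective, as it preserves the non-degenerate Euler form. So $f$ is surjective by assumption. It is injective on geometric points because $\Phi$ is fully faithful. The cokernel of its differential at $M'$ is that of
$$
\Ext^1(M',M')\longrightarrow\Ext^1(\Phi M',\Phi M'),
$$
which vanishes since $\cW$ is closed under extensions. So $f$ is smooth and bijective, hence an isomorphism. Therefore $G\times X'$ is a $G'$-torsor over $X$ and a $G$-torsor over $X'$, and Lemma \ref{lem:torsor} applies.
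\end{proof}

\begin{proposition}\label{prop:induct}
With the notation of {\rm (W1)}, we have $\Eig(Q')\subset\Eig(Q)$.
\end{proposition}

\begin{proof}
As $Q'$ is wild, $B$ is not both preprojective and preinjective in $\cW$. Duality replaces $Q$ and $Q'$ by the opposite quivers, and $E$ by the dual of $\tau E$. By (\ref{eqn:perp}), it replaces $\cW$ and $B$ by their duals. So we may assume that $B$ is not preprojective.

Let $\kappa\in\Eig(Q',\bfd')$. The class $[1]$ lies in $\Eig(Q)$, so we may assume that $\kappa\ne[1]$. Then $\langle\bfd',\bfd'\rangle\le0$ by Lemma \ref{lem:reflect}(i). Choose a Schur representation $R'$ of dimension vector $\bfd'$. The dimension vectors $\bfd'_s$ of the $\tau^{-s}R'$ are obtained from $\bfd'$ by powers of the inverse Coxeter transformation. So $\kappa\in\Eig(Q',\bfd'_s)$ for all $s\ge0$, by Lemma \ref{lem:reflect}(ii). For large $s$, Proposition \ref{prop:forced} and Lemma \ref{lem:iso} show that $\kappa\in\Eig(Q)$.
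\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $Q$ be a connected quiver without oriented cycles.

\medskip

{\rm (i)} If $Q$ is of Dynkin or Euclidean type, then $X(Q,\bfd)$ and $M^{\Sch}(Q,\bfd)$ are weakly pure for all $\bfd$.

\medskip

{\rm (ii)} If $Q$ is wild, then $\Eig(Y)\subset\Eig(Q)$ for every smooth projective variety $Y$ over $\bF$. In particular, $X(Q,\bfd)$ and $M^{\Sch}(Q,\bfd)$ fail to be weakly pure for some $\bfd$.
\end{theorem}

\begin{proof}
(i) Here $\langle\bfd,\bfd\rangle\ge0$. By Lemma \ref{lem:reflect}(i), we may assume that $\langle\bfd,\bfd\rangle=0$ and that $X=X(Q,\bfd)$ is not empty. Then $M^{\Sch}(Q,\bfd)$ is a smooth algebraic space of dimension one, so it contains a smooth curve $C$ as a dense open subset. Let $X^o\subset X$ be the preimage of $C$, a $PG(\bfd)$-torsor over $C$.

The curve $C$ is dominated by an open subset of an affine space, so it is geometrically rational. Hence $C$ is weakly pure, and so is $X^o$ by Lemma \ref{lem:torsor}. The complement $X\setminus X^o$ is a finite disjoint union of closed orbits. Over a finite extension of $\bF$, each of them is isomorphic to $PG(\bfd)$. The Gysin sequence shows that $X$ is weakly pure.

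(ii) By Corollary \ref{cor:bip} and Theorem \ref{thm:kron}, we have $\Eig(Y)\subset\Eig(K_m)$ for all $m\ge3$. This settles the case of two vertices. The general case follows from Proposition \ref{prop:induct}, by induction on the number of vertices. For the last assertion, take for $Y$ an elliptic curve: its eigenvalues on $H^1$ have absolute value $q^{1/2}$.
\end{proof}

\begin{corollary}\label{cor:config}
Let $U\subset\prod_{i=1}^n\Gr(r_i,\bF^r)$ be the open subset of configurations of subspaces with trivial scheme-theoretic stabilizer in $\PGL_r$. If $n\le4$, then $U$ is weakly pure. If $n=5$ and $\alpha$ is a Weil $q$-number of weight one, then $[\alpha]\in\Eig(U)$ for suitable $r,r_1,\dots,r_5$.
\end{corollary}

\begin{proof}
Let $Q$ have one sink and $n$ sources, each joined to the sink by one arrow. It is Dynkin or Euclidean for $n\le4$, and wild for $n=5$. Let $\bfd=(r;r_1,\dots,r_n)$. If $r=0$, the Schur representations are simple. If $r>0$, all their arrows are injective, and $X(Q,\bfd)$ is a torsor over $U$ under $\prod\GL(r_i)$.

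By the Honda--Tate theorem \cite{Ta69}, $\alpha$ is an eigenvalue of $F$ on $H^1$ of an abelian variety over $\bF$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:torsor}.
\end{proof}

\begin{remarks}\label{rem:final}
{\rm (i)} A variety with a filtration by closed subsets whose successive differences are products of affine spaces and tori has only eigenvalues $\zeta q^j$ on its cohomology with compact supports. So, for every wild quiver, some $X(Q,\bfd)$ has no such filtration. By Lemma \ref{lem:torsor}, the space $M^{\Sch}(Q,\bfd)$ has none either.

\medskip

{\rm (ii)} Theorem \ref{thm:main}(ii) extends to any quiver that contains a wild subquiver without oriented cycles: rescale the other arrows and use Lemma \ref{lem:fixed}. Our method does not cover the quiver with one vertex and two loops.

\medskip

{\rm (iii)} Theorem \ref{thm:main}(ii) concerns the individual cohomology groups. It does not exclude cancellations in the trace formula. We do not know whether, for each fixed wild quiver, the number of $\bF_q$-points of some $X(Q,\bfd)$ fails to be a polynomial in $q$.
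\end{remarks}

\end{document}
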